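\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\Ro}{R^{\rm ord}}
\newcommand{\Rt}{\widetilde{R}^{\rm ord}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lift}{{\rm Lift}^{(2n)}}
\newcommand{\Sym}{{\rm Sym}}
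\newcommand{\kro}[2]{\left(\frac{#1}{#2}\right)}

\title[$p$-adic families of Siegel cusp forms of even genus]{A short construction of $p$-adic families of Duke-Imamo{\={g}}lu liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p>5$ be a prime. Kawamura showed that the Duke-Imamo{\={g}}lu liftings of the members of a Hida family, suitably $p$-stabilized, form a $p$-adic analytic family of Siegel cusp forms of even genus. We give a short proof of this theorem. The stabilization is computed by counting symmetric matrices modulo $p$, and the cycle integrals are treated by one argument for all discriminants. No non-vanishing theorem for $L$-values is used. The resulting family has integral coefficients, and it is non-zero at every arithmetic point under consideration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

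Fix a prime $p>5$, and put $\Lambda=\Z_p[[1+p\Z_p]]$ and $\Lambda_1=\Z_p[[\Z_p^{\times}]]$, with group elements written $[t]$. Since Hida arranged the ordinary elliptic eigenforms into families over $\Lambda$, it has been natural to ask which liftings of modular forms respect these families. To formulate the question, call a continuous homomorphism $P$ from a finite $\Lambda_1$-algebra to $\Qpb$ an \emph{arithmetic point of weight $\kappa$ with trivial Nebentypus} if $P([t])=t^{\kappa}$ for all $t\in\Z_p^{\times}$.

\begin{fact}[Hida \cite{Hid86}; cf.\ Theorem 2.6 in \cite{GS93}]\label{hida}
The universal ordinary cuspidal Hecke algebra $\Ro$ of tame level $1$ is a $\Lambda_1$-algebra, finite and flat over $\Lambda$. Its Hecke operators ${\bf a}_m$ have the following property. To each arithmetic point $P$ of weight $2k>2$ with trivial Nebentypus belongs a $p$-ordinary normalized eigenform $f_P\in\mathscr{S}_{2k}({\rm SL}_2(\Z))$ with
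\[
\sum_{m\ge1}P({\bf a}_m)q^m=f_P^{*}(z):=f_P(z)-\beta f_P(pz),\qquad P({\bf a}_p)=\alpha .
\]
Here $\alpha$ is the unit root of $X^2-a_p(f_P)X+p^{2k-1}$, and $\beta$ is the other root.
\end{fact}

The lifting that concerns us is the following one. We fix an integer $n\ge1$.

\begin{fact}[Ikeda \cite{Ike01}; cf.\ \S2.1 below]\label{ikeda}
If $k\equiv n\pmod 2$, then $f=f_P$ has a non-zero \emph{Duke-Imamo{\={g}}lu lifting} $\Lift(f)\in\mathscr{S}_{k+n}({\rm Sp}_{4n}(\Z))$, defined up to a scalar. It is a Hecke eigenform whose Satake parameter at $p$ is
\[
\psi_0=p^{nk-n(n+1)/2},\qquad \psi_i=\alpha p^{i-k},\qquad \psi_{n+i}=\beta p^{i-k}\qquad(1\le i\le n).
\]
\end{fact}

Let $\fA$ be the set of arithmetic points of $\Ro$ with trivial Nebentypus whose weight $2k$ satisfies $k>n+1$ and $k\equiv n\pmod2$. Define $\sigma:\Lambda_1\to\Lambda_1$ by $[t]\mapsto[t^2]$, and regard
\[
\Rt:=\Ro\otimes_{\Lambda_1,\sigma}\Lambda_1
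\]
as a $\Lambda_1$-algebra through the second factor. Over each $P\in\fA$ of weight $2k$ lies the point $\Pt$ given by $\Pt(r\otimes[t])=P(r)t^k$.

Note that $\psi_0\psi_1\cdots\psi_n=\alpha^n$. Following Kawamura \cite{Kaw10}, we put
\begin{align*}
\Phi_p^{*}(Y)&:=(Y-\alpha^n)^{-1}\prod_{\emptyset\ne I\subseteq\{1,\dots,2n\}}\Bigl(Y-\psi_0\prod_{i\in I}\psi_i\Bigr),\\
\Psi_p^{*}(Y)&:=(Y-\alpha^{n-1}p^{k+n-1})\prod_{i=1}^{n}(Y-\alpha^{n-1}\beta p^{2i-2}),
\end{align*}
and define the \emph{semi-ordinary $p$-stabilization}
\[
\Lift(f)^{*}:=\frac{\Psi_p^{*}(\alpha^n)}{\Phi_p^{*}(\alpha^n)}\cdot\Lift(f)\,|\,\Phi_p^{*}(U_{p,0}),
\]
where $U_{p,0}$ is the Hecke operator recalled at the end of this section. Our purpose is to give a short proof of his main theorem, in the following form.

\begin{thm}\label{main}
\begin{enumerate}[\upshape (i)]
\item For each $P\in\fA$ of weight $2k$, the form $\Lift(f_P)^{*}$ is a non-zero cusp form of weight $k+n$ on $\Gamma_0(p)\subset{\rm Sp}_{4n}(\Z)$ with trivial Nebentypus. It is a Hecke eigenform with the same eigenvalues as $\Lift(f_P)$ at all primes $l\ne p$, and
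\[
\Lift(f_P)^{*}\,|\,U_{p,0}=\alpha^n\,\Lift(f_P)^{*}.
\]
\item There are a formal Fourier expansion ${\bf F}=\sum_{T>0}{\bf a}_Tq^T$ with ${\bf a}_T\in\Rt$, and a choice of Greenberg-Stevens periods $\Omega_P\in\Qpb$, with the following property. For every $P\in\fA$ we have $\Omega_P\ne0$ and, for a suitable normalization of $\Lift(f_P)$,
\[
{\bf F}(\Pt)=\frac{\Omega_P}{\Omega^{-}(P)}\,\Lift(f_P)^{*}\ne0,
\]
where $\Omega^{-}(P)\in\C^{\times}$ is the Manin-Shimura period of $f_P$ of sign $-$.
\end{enumerate}
\end{thm}

\begin{rem}
In Theorem 1.3 of \cite{Kaw10}, one fixes $P_0\in\fA$, the point $P$ stays in an analytic neighborhood of $P_0$, and the coefficients lie in the localization of $\Rt$ at a point over $P_0$. That statement follows from the one above by restriction. As in Theorem 4.4 of \cite{Kaw10}, we specialize at the lift $\Pt$ with trivial Nebentypus. The only other lift of $P$ is $\Pt\circ\tau$, where $\tau$ is the involution $r\otimes[t]\mapsto\kro{t}{p}r\otimes[t]$. To work with these lifts instead, replace ${\bf F}$ by $\tau{\bf F}$.
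\end{rem}

For $n=1$, an interpolation of this kind goes back to Guerzhoy \cite{Gue00}. The proof in \cite{Kaw10} has two substantial steps, and we replace both.

The first is an identity for the Siegel series of the matrices $p^mT$. In \cite{Kaw10} it is checked for $n=1$ from Kaufhold's explicit formula, and for $n>1$ the reader is referred to arguments of Zharkovskaya and Kitaoka. The later treatment of Eisenstein series in \cite{Kaw12} uses the rationality results of Kitaoka \cite{Kit86} and B\"ocherer-Sato \cite{BS87}. We prove the identity from the definition of the Siegel series (Lemma \ref{siegel}). The series splits into $2n+1$ pieces on which $T\mapsto pT$ acts triangularly, and the stabilization leaves only a multiple of the constant piece. These pieces are the ramified Siegel series studied by Gunji \cite{Gun23,Gun25}, who computes the whole triangular matrix and its eigenvectors by way of Eisenstein series of level $p$; see also \cite{Boe05,BGK25}. We need only the diagonal.

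The second step compares the Shintani liftings of $f$ and $f^{*}$. In \cite{Kaw10}, as in \cite{Gue00}, one starts from $f^{*}=f(z)-\beta f(pz)$ and takes an auxiliary discriminant $\fd_0$ divisible by $p$. The proof in \cite{Kaw10} then has three cases. The second needs a character sum, and the third is reached through a quotient, which is why the coefficients are localized. The auxiliary discriminants are supplied by non-vanishing theorems for twisted $L$-values. Related comparisons in higher tame level are made in \cite{Mak17,CV19}. We start instead from
\[
\alpha f^{*}=f\,|\,U_p-\beta f .
\]
On the relevant sums of cycle integrals, $U_p$ merely multiplies the discriminant by $p^2$. So the comparison follows from the Hecke relations in level one, without cases and for every $\fd_0$ (Lemma \ref{stab}). The only non-vanishing needed is then that a non-zero form has a non-zero coefficient. To interpolate a single cycle integral we use a device of Stevens \cite{Ste94}, which takes a few lines and is reproduced in full. We use neither his theorem on the $\Lambda$-adic Shintani lifting nor any form of level $4p$.

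Apart from Fact \ref{hida} and standard facts recalled below, we quote three theorems: Ikeda's construction, the theorem of Greenberg-Stevens that defines the periods, and Kohnen's formula in level one. They are labelled I, II and III, and all three also underlie \cite{Kaw10}.

\begin{notation}
We fix embeddings of $\overline{\Q}$ into $\C$ and $\Qpb$, and write $v_l$ for the $l$-adic valuation. An expression $\frac{\Omega_P}{\Omega^{-}(P)}\,c$ with $c\in\C$ is used only when $c/\Omega^{-}(P)$ is algebraic. The letters $\fd,\fd_0$ denote fundamental discriminants of sign $(-1)^n$, where $1$ counts as fundamental. When $P\in\fA$ is given, $2k$ is its weight, $f=f_P$, the roots $\alpha,\beta$ are as in Fact \ref{hida}, and
\[
E_P(\fd):=1-\kro{\fd}{p}\beta p^{-k}=1-\kro{\fd}{p}\frac{p^{k-1}}{\alpha}.
\]
This number is a $p$-adic unit.

Let $\Sym_{2n}^{*}(\Z)$ be the set of half-integral symmetric matrices of size $2n$. Siegel cusp forms are expanded as $F=\sum_{T>0}A_T(F)q^T$ with $T\in\Sym_{2n}^{*}(\Z)$. The operator $U_{p,0}$, attached to the Iwahori double coset of ${\rm diag}(1_{2n},p1_{2n})$, acts by $A_T(F|U_{p,0})=A_{pT}(F)$. It preserves $\mathscr{S}_{k+n}(\Gamma_0(p))$ and commutes with the Hecke operators at all $l\ne p$ (cf.\ \cite{AZ95,Boe05}).
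\end{notation}

\section{Preliminaries}

\subsection{Classical Duke-Imamo{\={g}}lu lifting}

Let $f\in\mathscr{S}_{2k}({\rm SL}_2(\Z))$ be a normalized eigenform with $k\equiv n\pmod2$. By Kohnen \cite{Koh80}, the forms $h=\sum c_m(h)q^m$ in the plus space $\mathscr{S}_{k+1/2}^{+}(\Gamma_0(4))$ having the Hecke eigenvalues of $f$ make up a line $\mathscr{S}(f)$. Their coefficients vanish unless $(-1)^nm\equiv0,1\pmod4$, and they satisfy
\begin{equation}\label{shimura}
c_{|\fd|m^2}(h)=c_{|\fd|}(h)\sum_{d\mid m}\mu(d)\kro{\fd}{d}d^{k-1}a_{m/d}(f).
\end{equation}

Let $l$ be a prime and $e_l$ the standard character of $\Q_l/\Z_l$. For $R\in\Sym_{2n}(\Q_l)$, let $l^{\nu(R)}$ be the order of the group $(\Z_l^{2n}+R\Z_l^{2n})/\Z_l^{2n}$. This is the product of the denominators of the elementary divisors of $R$. The \emph{Siegel series} of any $T\in\Sym_{2n}^{*}(\Z)$ is the formal power series
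\[
b_l(T;X):=\sum_{R\in\Sym_{2n}(\Q_l)/\Sym_{2n}(\Z_l)}e_l({\rm tr}(TR))\,X^{\nu(R)}.
\]
For $T>0$, write $(-1)^n\det(2T)=\fd_T\ff_T^2$ with $\fd_T$ fundamental and $\ff_T\ge1$. Put
\[
\gamma_l(X):=(1-X)\prod_{i=1}^{n}(1-l^{2i}X^2),\qquad
\Pi_l(X):=(1-l^{2n}X)\prod_{i=1}^{n}(1-l^{2n+2i-1}X^2).
\]
It is classical that
\begin{equation}\label{factor}
b_l(T;X)=\frac{\gamma_l(X)\,F_l(T;X)}{1-\kro{\fd_T}{l}l^nX}\quad(T>0),\qquad
b_l(0;X)=\frac{\gamma_l(X)}{\Pi_l(X)},
\end{equation}
where $F_l(T;X)\in\Z[X]$ has constant term $1$ (cf.\ \cite{Kit84} and \S3 of \cite{Shim94}; both formulas are restated in \S2.1 of \cite{BGK25}). By \cite{Kat99}, this polynomial has degree $2v_l(\ff_T)$ and satisfies
\begin{equation}\label{fe}
F_l(T;l^{-2n-1}X^{-1})=(l^{2n+1}X^2)^{-v_l(\ff_T)}F_l(T;X).
\end{equation}
Clearly $\fd_{pT}=\fd_T$ and $\ff_{pT}=p^n\ff_T$. For $l\ne p$, the substitution $R\mapsto pR$ shows that $F_l(pT;X)=F_l(T;X)$.

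\begin{thmI}[Theorems 3.2 and 3.3 in \cite{Ike01}]
Let $0\ne h\in\mathscr{S}(f)$, and let $\alpha_l,\beta_l$ be the roots of $X^2-a_l(f)X+l^{2k-1}$. The numbers
\begin{equation}\label{lift}
A_T(\Lift(f)):=c_{|\fd_T|}(h)\prod_{l\mid\ff_T}\alpha_l^{v_l(\ff_T)}F_l(T;l^{-k-n}\beta_l)\qquad(T>0)
\end{equation}
are the Fourier coefficients of a non-zero Hecke eigenform in $\mathscr{S}_{k+n}({\rm Sp}_{4n}(\Z))$ with standard $L$-function $\zeta(s)\prod_{i=1}^{2n}L(s+k+n-i,f)$.
\end{thmI}

A \emph{normalization} of $\Lift(f)$ is a choice of $h\ne0$. When the choice matters we write $\Lift(f;h)$. This is linear in $h$, and we allow $h=0$ in the notation. The factors in \eqref{lift} depend polynomially on $f$ and the weight, in the following sense.

\begin{lem}\label{poly}
For each $T>0$ and each prime $l$ there is $G_{l,T}\in\Z[A,B]$, independent of $k$ and $f$, such that
\[
\alpha_l^{v_l(\ff_T)}F_l(T;l^{-k-n}\beta_l)=G_{l,T}(a_l(f),\,l^{k-n-1}).
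\]
\end{lem}

\begin{proof}
Put $v=v_l(\ff_T)$, $B=l^{k-n-1}$ and $F_l(T;X)=\sum_{i=0}^{2v}u_iX^i$. Then $l^{-k-n}\beta_l=B/\alpha_l$ and $\alpha_l\beta_l=l^{2n+1}B^2$. By \eqref{fe} we have $u_{2v-i}=l^{(2n+1)(v-i)}u_i$. Hence the left-hand side is $u_vB^v+\sum_{i<v}u_iB^i(\alpha_l^{v-i}+\beta_l^{v-i})$. Each power sum here is a universal integral polynomial in $\alpha_l+\beta_l$ and $\alpha_l\beta_l$.
\end{proof}

\subsection{Stabilization of the Siegel series}

Let $V$ act on functions $u:\Sym_{2n}^{*}(\Z)\to\C[[X]]$ by $(Vu)(T)=u(pT)$, and put
\[
\lambda_j:=\prod_{i=2n-j+1}^{2n}(p^iX)\qquad(1\le j\le 2n).
\]

\begin{lem}\label{siegel}
If $H(X,Y)\in\Z[X,Y]$ is divisible by $\prod_{j=1}^{2n}(Y-\lambda_j)$, then for every $T\in\Sym_{2n}^{*}(\Z)$,
\[
\bigl(H(X,V)\,b_p\bigr)(T;X)=H(X,1)\,b_p(0;X).
\]
\end{lem}

\begin{proof}
Let $\rho(R)$ be the number of non-integral elementary divisors of $R$. It is the rank of the finite group $(\Z_p^{2n}+R\Z_p^{2n})/\Z_p^{2n}$, so it depends only on the class of $R$. We have
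\begin{equation}\label{nu}
\nu(R)=\nu(pR)+\rho(R).
\end{equation}

Given a class $S$ with $\rho(S)=r$, we count the classes $R$ with $pR=S$ and $\rho(R)=j$. Since $p$ is odd, we may diagonalize over $\Z_p$. So assume $S={\rm diag}(S_1,0)$, where $S_1$ is diagonal of size $r$ with non-integral diagonal entries. The solutions of $pR=S$ are
\[
R=\frac1p\begin{pmatrix}S_1+B_1&B_2\\ {}^tB_2&B_3\end{pmatrix},
\]
where $\left(\begin{smallmatrix}B_1&B_2\\ {}^tB_2&B_3\end{smallmatrix}\right)$ runs over the integral symmetric matrices modulo $p$. As $S_1^{-1}\equiv0\pmod p$, the block $S_1+B_1$ lies in $S_1{\rm GL}_r(\Z_p)$, and its inverse is divisible by $p$. Clearing $B_2$ and ${}^tB_2$ by integral row and column operations therefore leaves $B_3$ unchanged modulo $p$. Thus
\[
\rho(R)=r+{\rm rank}(B_3\bmod p).
\]
So the count is a number $N(j,r)$ depending only on $j$ and $r$. It is zero for $r>j$. For $r=j$, the first $j$ rows are free and $B_3\equiv0$, whence $N(j,j)X^j=\lambda_j$.

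Let $b^{(j)}$ be the part of the series $b_p$ over the classes with $\rho(R)=j$. Grouping its terms by $S=pR$ and using \eqref{nu}, we get
\[
Vb^{(j)}=\lambda_jb^{(j)}+X^j\sum_{r<j}N(j,r)\,b^{(r)}\quad(j\ge1),\qquad b^{(0)}=1.
\]
Hence $V-\lambda_j$ maps the $\Z[X]$-span of $b^{(0)},\dots,b^{(j)}$ into that of $b^{(0)},\dots,b^{(j-1)}$. Applying this for $j=2n,\dots,1$, we see that $H(X,V)b_p$ is a multiple of $b^{(0)}$. It is therefore independent of $T$, and its value at $T=0$ is $H(X,1)b_p(0;X)$.
\end{proof}

\subsection{Non-vanishing at arithmetic points}

The next lemma, a form of Newton interpolation, serves only to obtain non-vanishing on all of $\fA$ at once. For $\lambda\in\Lambda$ and $w\in\Z$, let $\lambda(w)\in\Z_p$ be the image of $\lambda$ under $[t]\mapsto t^w$.

\begin{lem}\label{avoid}
Let $M$ be a profinite $\Lambda$-module, and let $w:\fA\to\Z_{\ge0}$ have finite fibers. For each $P\in\fA$, let $s_P$ be an additive map from $M$ to a $\Qpb$-vector space with $s_P(\lambda y)=\lambda(w(P))s_P(y)$. Suppose that $A\subseteq M$ is a subgroup with $s_P(A)\ne0$ for all $P$. Then some $y\in M$ satisfies $0\ne s_P(y)\in s_P(A)$ for all $P$.
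\end{lem}

\begin{proof}
Put $\pi_j=\prod_{0\le i<j}([1+p]-(1+p)^i)$. Each factor lies in the maximal ideal of $\Lambda$, so $y=\sum_{j\ge0}\pi_jy_j$ converges for any $y_j\in A$. For $w=w(P)$, the sum over $j>w$ lies in $\pi_{w+1}M$, which $s_P$ kills. Hence
\[
s_P(y)=\sum_{j\le w}\pi_j(w)\,s_P(y_j).
\]
The $\pi_j(w)$ are rational integers, so $s_P(y)\in s_P(A)$. Moreover $\pi_w(w)\ne0$.

Choose the $y_w$ inductively. Let $P_1,\dots,P_d$ be the fiber over $w$, pick $z_i\in A$ with $s_{P_i}(z_i)\ne0$, and take $y_w=\sum m_iz_i$ with $(m_i)\in\Z^d$. Each equation $s_{P_i}(y)=0$ confines $(m_i)$ to a proper affine subspace, and finitely many of these cannot cover $\Z^d$.
\end{proof}

\section{$\Lambda$-adic cycle integrals in genus 1}

\subsection{Greenberg-Stevens periods}

Put $\Gamma={\rm SL}_2(\Z)$ and $\iota={\rm diag}(-1,1)$. Let $g$ be a cusp form of weight $2k$, let $D\in{\rm Div}^0(\mathbb{P}^1(\Q))$, and let $\phi\in\Z[x,y]$ be homogeneous of degree $2k-2$. Integrating along a chain with boundary $D$, we put
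\[
\varphi_g(D,\phi):=\int_Dg(z)\phi(z,1)\,dz,\qquad
\varphi_g^{-}(D,\phi):=\frac{\varphi_g(D,\phi)-\varphi_g(\iota D,\phi\circ\iota)}{2}.
\]
The Manin-Shimura period $\Omega^{-}(P)\in\C^{\times}$ is a number for which $\varphi^{-}_{f_P}/\Omega^{-}(P)$ takes algebraic values (cf.\ \cite{Man73}). The same then holds with $f_P^{*}$ in place of $f_P$.

Let $\mathbb{D}$ be the $\Gamma$-module of $\Z_p$-valued measures on the primitive column vectors of $\Z_p^2$. We let $\Lambda_1$ act by $\int\phi\,d([t]\mu)=t^2\int\phi(tv)\,d\mu(v)$. The factor $t^2$ appears because we index points by the weight $2k$ rather than the degree $2k-2$. The module of \emph{$\Lambda$-adic modular symbols} is
\[
\mathbb{M}:={\rm Hom}_{\Gamma}\bigl({\rm Div}^0(\mathbb{P}^1(\Q)),\ \Ro\otimes_{\Lambda_1}\mathbb{D}\bigr).
\]
It is profinite, being closed in a product of copies of the profinite module $\Ro\otimes_{\Lambda_1}\mathbb{D}$. Put $W=\Z_p\times\Z_p^{\times}$. The specialization of $\Xi\in\mathbb{M}$ at $P\in\fA$ is
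\[
\Xi_P(D,\phi):=\sum_iP(r_i)\int_W\phi\,d\mu_i,\qquad\text{where }\ \Xi(D)=\sum_ir_i\otimes\mu_i .
\]
A \emph{choice of Greenberg-Stevens periods} is a family of numbers $\Omega_P\in\Qpb$ for which some $\Xi\in\mathbb{M}$ satisfies
\begin{equation}\label{period}
\Xi_P=\frac{\Omega_P}{\Omega^{-}(P)}\,\varphi^{-}_{f_P^{*}}\qquad\text{for all }P\in\fA .
\end{equation}

\begin{thmII}[Theorem 5.13 in \cite{GS93}; cf.\ \cite{Ste94} and Theorem 4.6 in \cite{CV19}]
For each $P_0\in\fA$, there exist $\Xi\in\mathbb{M}$ and numbers $\Omega_P$ satisfying \eqref{period} with $\Omega_{P_0}\ne0$.
\end{thmII}

\subsection{Shintani lifting and its interpolation}

Fix $\fd_0$, and let $m$ denote a positive integer with $(-1)^nm\equiv0,1\pmod4$. Let $\cQ(m)$ be the set of all integral forms $Q=[a,b,c]=ax^2+bxy+cy^2$, primitive or not, of discriminant $\Delta=|\fd_0|m$. Matrices act by $(Q\circ M)(v)=Q(Mv)$. The genus character $\chi(Q)$ is $0$ if $\gcd(a,b,c,\fd_0)>1$. Otherwise it is $\kro{\fd_0}{u}$, for any value $u\ne0$ of $Q$ prime to $\fd_0$.

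Let $S_Q$ be the geodesic in the upper half plane running from $(-b-\sqrt{\Delta})/2a$ to $(-b+\sqrt{\Delta})/2a$, with the limiting interpretation if $a=0$. Then $S_{Q\circ M}=M^{-1}S_Q$ whenever $\det M>0$. Suppose that $G\subseteq\Gamma$ is a subgroup of finite index containing $-1$, that $g\in\mathscr{S}_{2k}(G)$, and that $\mathcal{X}\subseteq\cQ(m)$ is $G$-stable. Writing $G_Q$ for the stabilizer of $Q$, we define the finite sum
\[
Z_G(g;\mathcal{X}):=\sum_{Q\in\mathcal{X}/G}\chi(Q)\int_{G_Q\backslash S_Q}g(z)Q(z,1)^{k-1}dz .
\]

\begin{thmIII}[Theorem 3 in \cite{Koh85}; cf.\ \cite{Shin75}]
Let $f\in\mathscr{S}_{2k}(\Gamma)$ be a normalized eigenform with $k\equiv n\pmod 2$, and let $0\ne h\in\mathscr{S}(f)$. There is a constant $C\ne0$ such that
\[
\vartheta_{\fd_0}(f):=\sum_mZ_{\Gamma}(f;\cQ(m))\,q^m=C\,\overline{c_{|\fd_0|}(h)}\;h .
\]
\end{thmIII}

By \eqref{shimura}, some $c_{|\fd_0|}(h)$ is non-zero. So $\vartheta_{\fd_0}(f)\ne0$ for at least one $\fd_0$.

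To pass to level $p$, put
\[
\cL_r(m):=\{[a,b,c]\in\cQ(m)\ :\ a\equiv b\equiv0\ ({\rm mod}\ p^r),\ \ p\nmid c\}\qquad(r=1,2),
\]
and for $g\in\mathscr{S}_{2k}(\Gamma_0(p))$ define
\[
\theta_m(g):=Z_{\Gamma_0(p)}(g;\cL_1(p^2m)).
\]
The second bijection in the following lemma appears in \cite{Gue00,Kaw10}.

\begin{lem}\label{root}
The inclusions induce bijections
\[
\cL_2(p^2m)/\Gamma_0(p^2)\longrightarrow\cL_1(p^2m)/\Gamma_0(p)\longrightarrow\bigl(\cQ(p^2m)\smallsetminus p\cQ(m)\bigr)/\Gamma,
\]
and neither of them changes the stabilizer of a form.
\end{lem}

\begin{proof}
Let $r=1$ or $2$. A form in $\cQ(p^2m)$ that is not divisible by $p$ is $\Gamma$-equivalent to one with $p\nmid c$. A substitution $y\mapsto y+sx$ then makes $b$ divisible by $p^r$, and $p^r\mid b^2-4ac$ forces $p^r\mid a$. So every such class meets $\cL_r(p^2m)$.

If $Q\in\cL_r(p^2m)$ and $M\in\Gamma$ has bottom row $(u,v)$, then $Q\circ M\equiv c(ux+vy)^2\pmod{p^r}$. Hence $Q\circ M\in\cL_r(p^2m)$ if and only if $M\in\Gamma_0(p^r)$. Thus each of the first two sets maps bijectively onto the third, with the same stabilizers.
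\end{proof}

\begin{lem}\label{stab}
We have $\theta_m(g|U_p)=\theta_{p^2m}(g)$ for all $g\in\mathscr{S}_{2k}(\Gamma_0(p))$. Consequently, for all $P\in\fA$ and all $\fd$,
\[
\theta_{|\fd|}(f_P^{*})=\alpha\,E_P(\fd_0)\,E_P(\fd)\,c_{|\fd|}(\vartheta_{\fd_0}(f_P)).
\]
\end{lem}

\begin{proof}
Put $\delta={\rm diag}(p,1)$ and $G=\delta\Gamma_0(p^2)\delta^{-1}\subset\Gamma_0(p)$. Then $g|U_p$ is the trace from $G$ to $\Gamma_0(p)$ of $p^{-1}g(z/p)$. The map $Q\mapsto Q\circ\delta=[p^2a,pb,c]$ is a bijection from $\cL_1(p^2m)$ to $\cL_2(p^4m)$; it is onto because the discriminant forces $p^4$ to divide the first coefficient of any form in $\cL_2(p^4m)$. It preserves $\chi$, since it preserves the content and every value of $Q\circ\delta$ is a value of $Q$. Therefore
\[
\theta_m(g|U_p)=Z_G\bigl(p^{-1}g(z/p);\cL_1(p^2m)\bigr)=Z_{\Gamma_0(p^2)}\bigl(g;\cL_2(p^4m)\bigr)=\theta_{p^2m}(g).
\]
The first equality says that integrating a trace over a cycle amounts to integrating over the inverse image of the cycle. The second is the substitution $z\mapsto pz$. The third is Lemma \ref{root}.

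Now write $c(m)=c_m(\vartheta_{\fd_0}(f))$. Replacing $Q$ by $pQ$ multiplies $\chi(Q)$ by $\kro{\fd_0}{p}$ and the cycle integral by $p^{k-1}$. So Lemma \ref{root} gives
\[
\theta_m(f)=c(p^2m)-\kro{\fd_0}{p}p^{k-1}c(m).
\]
Put $t_j=c(p^{2j}|\fd|)$. From $\alpha f^{*}=f|U_p-\beta f$ we obtain
\[
\alpha\,\theta_{|\fd|}(f^{*})=(t_2-\beta t_1)-\kro{\fd_0}{p}p^{k-1}(t_1-\beta t_0).
\]
By Theorem III and \eqref{shimura},
\[
t_1=\Bigl(\alpha+\beta-\kro{\fd}{p}p^{k-1}\Bigr)t_0,\qquad t_2=(\alpha+\beta)t_1-\alpha\beta t_0 .
\]
That is, $t_1-\beta t_0=\alpha E_P(\fd)t_0$ and $t_2-\beta t_1=\alpha(t_1-\beta t_0)$. The formula follows.
\end{proof}

Stevens' construction \cite{Ste94} now gives the interpolation.

\begin{prop}\label{interp}
Let $\Xi$ and $\Omega_P$ satisfy \eqref{period}. For all $\fd_0$ and $\fd$ there is ${\bf c}(\fd_0;\fd)\in\Rt$ such that, for every $P\in\fA$,
\[
{\bf c}(\fd_0;\fd)(\Pt)=\frac{\Omega_P}{\Omega^{-}(P)}\,\alpha\,E_P(\fd_0)\,E_P(\fd)\,c_{|\fd|}(\vartheta_{\fd_0}(f_P)).
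\]
\end{prop}

\begin{proof}
Let $Q$ run over fixed representatives of $\cL_1(p^2|\fd|)/\Gamma_0(p)$. If the discriminant is a square, let $D_Q$ be the boundary of $S_Q$. Otherwise let $D_Q=(M_Qs)-(s)$, where $s$ is any cusp and $M_Q$ is the generator of $\Gamma_0(p)_Q/\{\pm1\}$ that moves $S_Q$ forward. By Cauchy's theorem, the cycle integral of $g\in\mathscr{S}_{2k}(\Gamma_0(p))$ attached to $Q$ equals $\varphi_g(D_Q,Q^{k-1})$.

The map $Q\mapsto Q\circ\iota=[a,-b,c]$ permutes the classes and preserves $\chi$. The geodesic $S_{Q\circ\iota}$ is the mirror image of $S_Q$ with its orientation reversed, so $-\iota D_Q$ is a possible choice of $D_{Q\circ\iota}$. Averaging over this involution gives
\begin{equation}\label{minus}
\theta_{|\fd|}(g)=\sum_Q\chi(Q)\,\varphi_g^{-}(D_Q,Q^{k-1}).
\end{equation}

Since $Q\equiv cy^2\pmod p$ with $p\nmid c$, the values of $Q$ on $W$ are units. We may therefore define
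\[
J_Q:\mathbb{D}\to\Lambda_1,\qquad J_Q(\mu):=\int_WQ(v)^{-1}[Q(v)]\,d\mu(v).
\]
As $Q(tv)=t^2Q(v)$, we have $J_Q(\lambda\mu)=\sigma(\lambda)J_Q(\mu)$ for $\lambda\in\Lambda_1$. So $1\otimes J_Q$ maps $\Ro\otimes_{\Lambda_1}\mathbb{D}$ to $\Rt$. Put
\[
{\bf c}(\fd_0;\fd):=\sum_Q\chi(Q)\,(1\otimes J_Q)(\Xi(D_Q)).
\]
The point $\Pt$ sends $Q(v)^{-1}[Q(v)]$ to $Q(v)^{k-1}$, so it sends ${\bf c}(\fd_0;\fd)$ to $\sum_Q\chi(Q)\,\Xi_P(D_Q,Q^{k-1})$. By \eqref{period} and \eqref{minus}, this equals $\frac{\Omega_P}{\Omega^{-}(P)}\theta_{|\fd|}(f_P^{*})$. Lemma \ref{stab} finishes the proof.
\end{proof}

\section{Main results}

We begin with the Fourier expansion of the stabilized lifting (cf.\ Theorem 4.1 in \cite{Kaw10}).

\begin{thm}\label{fourier}
Let $P\in\fA$, $f=f_P$ and $h\in\mathscr{S}(f)$. For $T>0$, put
\[
B_T:=c_{|\fd_T|}(h)\,\alpha^{v_p(\ff_T)}\prod_{l\mid\ff_T,\ l\ne p}\alpha_l^{v_l(\ff_T)}F_l(T;l^{-k-n}\beta_l).
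\]
Then $\Phi_p^{*}(\alpha^n)\ne0$, and
\[
A_T(\Lift(f;h)^{*})=\alpha^{n(n+1)}E_P(\fd_T)\,B_T .
\]
\end{thm}

\begin{proof}
Put $x=\beta p^{-k-n}$, so that $v_p(x)=k-n-1>0$. We have $\psi_i^{-1}=p^{n+1-i}x$ for $i\le n$ and $\psi_i=p^ix$ for $i>n$. Hence for $I\subseteq\{1,\dots,2n\}$,
\[
\psi_0\prod_{i\in I}\psi_i=\alpha^n\prod_{i\in J}(p^ix),\qquad
J:=\{n+1-i: 1\le i\le n,\ i\notin I\}\cup\{i\in I:i>n\}.
\]
The map $I\mapsto J$ permutes the subsets of $\{1,\dots,2n\}$, and it interchanges $\emptyset$ and $\{1,\dots,n\}$. Thus $\Phi_p^{*}(\alpha^nY)$ is a power of $\alpha$ times $H(x,Y)$, where
\[
H(X,Y):=\prod_{J\ne\emptyset,\,\{1,\dots,n\}}\Bigl(Y-\prod_{i\in J}(p^iX)\Bigr).
\]
Likewise $p^{2n}x=p^{k+n-1}/\alpha$ and $p^{2n+2i-1}x^2=p^{2i-2}\beta/\alpha$, so $\Psi_p^{*}(\alpha^n)=\alpha^{n(n+1)}\Pi_p(x)$. Both $H(x,1)$ and $\Pi_p(x)$ are $p$-adic units. Hence $\Phi_p^{*}(\alpha^n)\ne0$, and
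\[
\Lift(f;h)^{*}=\alpha^{n(n+1)}\,\frac{\Pi_p(x)}{H(x,1)}\cdot\Lift(f;h)\,|\,H(x,\alpha^{-n}U_{p,0}).
\]

By \eqref{lift}, $A_T(\Lift(f;h))=B_TF_p(T;x)$. Since $B_{pT}=\alpha^nB_T$, the operator $\alpha^{-n}U_{p,0}$ acts on these coefficients as $V$ on the second factor. The sets $J=\{2n-j+1,\dots,2n\}$ show that $H$ satisfies the hypothesis of Lemma \ref{siegel}. Since $\fd_{pT}=\fd_T$, that lemma and \eqref{factor} give
\[
\Pi_p(X)\cdot\bigl(H(X,V)F_p\bigr)(T;X)=H(X,1)\Bigl(1-\kro{\fd_T}{p}p^nX\Bigr).
\]
This is an identity of polynomials. Put $X=x$ and note that $p^nx=\beta p^{-k}$.
\end{proof}

\begin{cor}\label{eigen}
Assertion {\rm (i)} of Theorem \ref{main} holds.
\end{cor}

\begin{proof}
The level, the cuspidality and the eigenvalues at $l\ne p$ come from the properties of $U_{p,0}$ recalled in \S1. The eigenvalue at $p$ comes from Theorem \ref{fourier}, because $B_{pT}=\alpha^nB_T$ and $\fd_{pT}=\fd_T$. If $h\ne0$, then $\Lift(f;h)\ne0$ by Theorem I. So some $B_T$ is non-zero, and then $A_T(\Lift(f;h)^{*})\ne0$.
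\end{proof}

Each factor in Theorem \ref{fourier} has already been interpolated, and we obtain the $\Lambda$-adic lifting.

\begin{thm}\label{family}
Let $\Xi$ and $\Omega_P$ satisfy \eqref{period}. For each $\fd_0$ there is a formal Fourier expansion ${\bf F}_{\fd_0}$ with coefficients in $\Rt$ such that, for every $P\in\fA$,
\[
{\bf F}_{\fd_0}(\Pt)=\frac{\Omega_P}{\Omega^{-}(P)}\,\Lift\bigl(f_P;\,E_P(\fd_0)\,\vartheta_{\fd_0}(f_P)\bigr)^{*}.
\]
\end{thm}

\begin{proof}
Let the $T$-th coefficient of ${\bf F}_{\fd_0}$ be
\[
{\bf c}(\fd_0;\fd_T)\,({\bf a}_p\otimes1)^{v_p(\ff_T)+n(n+1)-1}\prod_{l\mid\ff_T,\ l\ne p}G_{l,T}\bigl({\bf a}_l\otimes1,\ 1\otimes l^{-n-1}[l]\bigr).
\]
The point $\Pt$ sends ${\bf a}_p\otimes1$, ${\bf a}_l\otimes1$ and $1\otimes l^{-n-1}[l]$ to $\alpha$, $a_l(f_P)$ and $l^{k-n-1}$, respectively. Now apply Proposition \ref{interp} and Lemma \ref{poly}, and compare with Theorem \ref{fourier}.
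\end{proof}

\begin{rem}
If $p\mid\fd_0$, then $E_P(\fd_0)=1$. Theorem \ref{family} then gives exactly the normalization of Theorem 4.4 in \cite{Kaw10}, without localization. In general, if $\Omega_{P_0}\ne0$ and $\vartheta_{\fd_0}(f_{P_0})\ne0$, then ${\bf F}_{\fd_0}$ is non-zero at $\Pt_0$, and hence near $\Pt_0$ by continuity. The following last step removes the need to shrink a neighborhood.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main} {\rm (ii)}]
Since $\Ro$ is finite over $\Lambda$, the set $\fA$ has finitely many points of each weight. Apply Lemma \ref{avoid} with $M=\mathbb{M}$, $w(P)=2k$ and $s_P(\Xi)=\Xi_P$. For $A$ take the group of symbols that satisfy \eqref{period} for some numbers $\Omega_P$; then $s_P(A)\ne0$ by Theorem II. We obtain a symbol $\Xi$ satisfying \eqref{period} with $\Omega_P\ne0$ for all $P\in\fA$.

Form the ${\bf F}_{\fd_0}$ with this $\Xi$. Apply Lemma \ref{avoid} again, now with $M=\prod_{T>0}\Rt q^T$, $w(P)=k$ and $s_P({\bf G})={\bf G}(\Pt)$. For $A$ take the group generated by the ${\bf F}_{\fd_0}$. For each $P$ some $\vartheta_{\fd_0}(f_P)$ is non-zero, so $s_P(A)\ne0$ by Theorem \ref{family} and Corollary \ref{eigen}. We obtain ${\bf F}\in M$ such that, for every $P\in\fA$,
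\[
0\ne{\bf F}(\Pt)=\frac{\Omega_P}{\Omega^{-}(P)}\,\Lift(f_P;h_P)^{*},
\]
where $h_P\in\mathscr{S}(f_P)$ is a finite $\Z$-linear combination of the forms $E_P(\fd_0)\vartheta_{\fd_0}(f_P)$. Necessarily $h_P\ne0$, and this is the required normalization.
\end{proof}

\begin{thebibliography}{Shim94}

\bibitem[AZ95]{AZ95} A. N. Andrianov and V. G. Zhuravlev, \emph{Modular forms and Hecke operators}, Transl. Math. Monogr. 145, Amer. Math. Soc., 1995.

\bibitem[B\"oc05]{Boe05} S. B\"ocherer, \emph{On the Hecke operator $U(p)$}, with an appendix by R. Schmidt, J. Math. Kyoto Univ. 45 (2005), 807--829.

\bibitem[BGK25]{BGK25} S. B\"ocherer, K. Gunji and T. Kikuta, \emph{On Siegel--Eisenstein series of level $p$ and their $p$-adic properties}, arXiv:2505.06956.

\bibitem[BS87]{BS87} S. B\"ocherer and F. Sato, \emph{Rationality of certain formal power series related to local densities}, Comment. Math. Univ. St. Pauli 36 (1987), 53--86.

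\bibitem[CV19]{CV19} D. Casazza and C. de Vera-Piquero, \emph{$p$-adic families of $\mathfrak{d}$-th Shintani liftings}, arXiv:1912.05655.

\bibitem[GS93]{GS93} R. Greenberg and G. Stevens, \emph{$p$-adic $L$-functions and $p$-adic periods of modular forms}, Invent. Math. 111 (1993), 407--447.

\bibitem[Gue00]{Gue00} P. Guerzhoy, \emph{On $p$-adic families of Siegel cusp forms in the Maa\ss\ Spezialschar}, J. Reine Angew. Math. 523 (2000), 103--112.

\bibitem[Gun23]{Gun23} K. Gunji, \emph{On the functional equations of Siegel Eisenstein series of an odd prime level $p$}, arXiv:2306.10696.

\bibitem[Gun25]{Gun25} K. Gunji, \emph{Recursion formulas for the Fourier coefficients of Siegel Eisenstein series of an odd prime level}, arXiv:2504.17245.

\bibitem[Hid86]{Hid86} H. Hida, \emph{Galois representations into ${\rm GL}_2(\Z_p[[X]])$ attached to ordinary cusp forms}, Invent. Math. 85 (1986), 545--613.

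\bibitem[Ike01]{Ike01} T. Ikeda, \emph{On the lifting of elliptic cusp forms to Siegel cusp forms of degree $2n$}, Ann. of Math. 154 (2001), 641--681.

\bibitem[Kat99]{Kat99} H. Katsurada, \emph{An explicit formula for Siegel series}, Amer. J. Math. 121 (1999), 415--452.

\bibitem[Kaw10]{Kaw10} H. Kawamura, \emph{On certain constructions of $p$-adic families of Siegel modular forms of even genus}, arXiv:1011.6042.

\bibitem[Kaw12]{Kaw12} H. Kawamura, \emph{A semi-ordinary $p$-stabilization of Siegel Eisenstein series for symplectic groups and its $p$-adic interpolation}, arXiv:1207.0198; updated as arXiv:2302.13009.

\bibitem[Kit84]{Kit84} Y. Kitaoka, \emph{Dirichlet series in the theory of Siegel modular forms}, Nagoya Math. J. 95 (1984), 73--84.

\bibitem[Kit86]{Kit86} Y. Kitaoka, \emph{Local densities of quadratic forms and Fourier coefficients of Eisenstein series}, Nagoya Math. J. 103 (1986), 149--160.

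\bibitem[Koh80]{Koh80} W. Kohnen, \emph{Modular forms of half-integral weight on $\Gamma_0(4)$}, Math. Ann. 248 (1980), 249--266.

\bibitem[Koh85]{Koh85} W. Kohnen, \emph{Fourier coefficients of modular forms of half-integral weight}, Math. Ann. 271 (1985), 237--268.

\bibitem[Mak17]{Mak17} K. Makiyama, \emph{A $p$-adic analytic family of the $D$-th Shintani lifting for a Coleman family and congruences between the central $L$-values}, J. Number Theory 181 (2017), 164--199.

\bibitem[Man73]{Man73} Yu. I. Manin, \emph{Periods of parabolic forms and $p$-adic Hecke series}, Math. USSR-Sb. 21 (1973), 371--393.

\bibitem[Shim94]{Shim94} G. Shimura, \emph{Euler products and Fourier coefficients of automorphic forms on symplectic groups}, Invent. Math. 116 (1994), 531--576.

\bibitem[Shin75]{Shin75} T. Shintani, \emph{On construction of holomorphic cusp forms of half integral weight}, Nagoya Math. J. 58 (1975), 83--126.

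\bibitem[Ste94]{Ste94} G. Stevens, \emph{$\Lambda$-adic modular forms of half-integral weight and a $\Lambda$-adic Shintani lifting}, Contemp. Math. 174, Amer. Math. Soc., 1994, 129--151.

\end{thebibliography}

\end{document}
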